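\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\Res}{Res}

\title[Free Meixner systems]{A short proof of the classification \\ of free Meixner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Anshelevich's classification of the free Meixner systems, the orthogonal martingale polynomials of Sheffer type for free L\'evy processes. First, counting degrees in a first-order recursion decides which Sheffer systems are orthogonal. Then a single contour integral produces the free convolution semigroups, with their densities and atoms, in all five cases at once.
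\end{abstract}

\maketitle

\section{Introduction}

The Chebyshev polynomials of the second kind have the generating function $1/(1 - xz + tz^2)$. Apart from a factor of $z$, this is the resolvent $1/(f - x)$ at the point $f = z^{-1} + tz$. They are martingale polynomials for the free Brownian motion, and they are orthogonal with respect to its distribution at time $t$. Every free L\'evy process with finite moments has martingale polynomials with generating functions of this resolvent type, but as a rule they are not orthogonal. Anshelevich \cite[Section 3]{Ans03} found all the exceptions. They fall into five classes, parallel to those of Meixner \cite{Mei34}.

His proof applies a lowering operator to the three-term recursion, to show that its coefficients are eventually constant. It then solves quadratic equations for the $R$-transform and the Cauchy transform, and recovers the measures by Stieltjes inversion. The algebraic half has been revisited by multiplicative renormalization \cite{KKN07}, by Riordan arrays \cite{BH10}, and by variance functions \cite{Fak17,BFM19}. The short argument of Bo\.zejko and Demni \cite{BD09} relies on Anshelevich's lowering operator lemma. The simplest independent argument we know is that of Bryc, Fakhfakh and M{\l}otkowski \cite[Section 3]{BFM19}. For a compactly supported measure, they derive a recursion for the polynomials and prove that their generating function converges. They obtain necessity by integrating it against the second polynomial, and sufficiency by an induction on the recursion. Identifying the measures is a separate matter, for which see \cite{CT84,SY01} and \cite[Theorem 3.2]{Bry09}.

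The proof below has two steps. Let $H(x,z)$ be the generating function. Orthogonality says that the integral of $x^k H$ is a polynomial in $z$ of degree at most $k$. These integrals satisfy a first-order recursion in $k$, and both necessity and sufficiency can be read off from it (Lemma~\ref{Lem:Degree}). No recursion for the polynomials and no convergence argument is needed. In the second step we keep the variable $z$, in which everything is rational, and obtain the measure from the residue theorem (Lemma~\ref{Lem:Measure}). This also proves that the semigroups exist. It takes the place of the explicit Cauchy transform, the choice of its branch at each possible atom, Stieltjes inversion, Favard's theorem, and any test for free infinite divisibility.

\section{Preliminaries}

\subsection{Free convolution}

Series are formal, and linear functionals on $\mathbb{C}[x]$ act on them coefficient by coefficient. The $R$-transform of a unital functional $\mu$ with moments $m_n = \ip{\mu}{x^n}$ is the power series $R$ such that $K(w) = w^{-1} + R(w)$ satisfies
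\begin{equation}
\label{Def}
\ip{\mu}{\frac{1}{K(w) - x}} = \sum_{n=0}^\infty m_n K(w)^{-n-1} = w.
\end{equation}
Every power series is the $R$-transform of exactly one unital functional, and its first two coefficients are the mean and the variance. The free convolution of two compactly supported probability measures is the compactly supported probability measure whose $R$-transform is the sum of theirs \cite{VDN92}. We consider free convolution semigroups $\set{\mu_t}_{t \geq 0}$ of probability measures with all moments finite. Thus $\mu_t$ has $R$-transform $tR$ for a fixed $R$, and we write $K_t(w) = w^{-1} + tR(w)$.

\subsection{Free Sheffer systems}

Let $u, v$ be complex power series of the form $z + O(z^2)$. The expansion
\begin{equation}
\label{Sheffer}
H(x,t,z) = \frac{1}{u(z) \bigl( K_t(v(z)) - x \bigr)} = \sum_{n=0}^\infty P_n(x,t) z^n
\end{equation}
defines polynomials $P_n$, monic of degree $n$ in $x$, which form a \emph{generalized free Sheffer system}. Their martingale property \cite{Ans03} motivates the definition but will not be used. We set $P_{-1} = 0$.

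\begin{Defn}[\cite{Ans03}]
The system \eqref{Sheffer} is a \emph{free Meixner system} if for each $t$ the polynomials $P_n(\cdot,t)$ are orthogonal with respect to $\mu_t$, that is, $\ip{\mu_t}{x^k P_n} = 0$ for $k < n$. It is \emph{non-trivial} if $\mu_1$ has positive variance.
\end{Defn}

Since $\ip{\mu_t}{x^k P_n}$ is a polynomial in $t$, it is enough to consider $t > 0$.

\subsection{Changes of variables}
\label{Sec:Change}

For real $\kappa$, $\lambda \neq 0$ and $\rho > 0$, replace $\mu_t$ by the image of $\mu_{\rho t}$ under $x \mapsto \lambda x + \kappa t$, and $H$ by $H((x - \kappa t)/\lambda, \rho t, \lambda z)$. This preserves orthogonality and the form \eqref{Sheffer}, with the new series
\[
\kappa + \rho \lambda R(\lambda w), \qquad u(\lambda z)/\lambda, \qquad v(\lambda z)/\lambda
\]
in place of $R, u, v$. In particular, a non-trivial system can be \emph{normalized} so that $R(w) = w + O(w^2)$.

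\subsection{Semicircular distributions}

We write $\sigma_{\alpha,\beta}$ for the measure with density $\frac{1}{2\pi\beta} \sqrt{4\beta - (x - \alpha)^2}$ on the interval $\abs{x - \alpha} \leq 2\sqrt{\beta}$. The monic Chebyshev polynomials of the second kind are given by
\[
\sum_{n=0}^\infty U_n(x,\beta) z^n = \frac{1}{1 - xz + \beta z^2}, \qquad U_{-1} = U_{-2} = 0.
\]

\section{Free Meixner systems}

\begin{Lemma}
\label{Lem:Degree}
Let $R(w) = w + O(w^2)$, fix $t > 0$, and let $\mu_t$ be the unital functional with $R$-transform $tR$. The polynomials \eqref{Sheffer} are orthogonal with respect to $\mu_t$ if and only if, for some constants $\theta, \tau$,
\begin{equation}
\label{Meixner}
u(z) = v(z) = \frac{z}{1 + \theta z + \tau z^2}, \qquad R(u(z)) = z.
\end{equation}
If in addition $\mu_t$ is a probability measure, then $\theta$ is real and $t + \tau \geq 0$.
\end{Lemma}

\begin{proof}
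Put $f = K_t(v)$ and
\[
h_k(z) = \ip{\mu_t}{x^k H} = \sum_{n=0}^\infty \ip{\mu_t}{x^k P_n} z^n.
\]
Orthogonality means that every $h_k$ is a polynomial of degree at most $k$. By \eqref{Def} and the identity $xH = fH - 1/u$,
\begin{equation}
\label{Step}
h_0 = \frac{v}{u}, \qquad h_{k+1} = f h_k - \frac{m_k}{u},
\end{equation}
where $m_0 = 1$ and $m_1 = 0$.

Assume orthogonality, and take $k = 0, 1, 2$ in turn.
\begin{itemize}
\item $h_0 = v/u$ is constant, so $v = u$.
\item $h_1 = f - 1/u = tR(u) = tz + O(z^2)$ is linear, so $R(u) = z$.
\item $h_2 = f h_1 = t(z/u + tz^2)$ has degree at most $2$, so $z/u = 1 + \theta z + \tau z^2$.
\end{itemize}
Conversely, assume \eqref{Meixner}. Then $h_0 = 1$, and both $1/u$ and $f = 1/u + tz$ are linear combinations of $z^{-1}, 1, z$. So each step of \eqref{Step} raises the bound on the degree by one, and $\deg h_k \leq k$ for all $k$.

Finally, let $\mu_t$ be a measure. Since $P_1 = x$, the coefficients of $z$ and $z^2$ in $h_2$ give $t\theta = m_3$ and $t(t + \tau) = \ip{\mu_t}{x^2 P_2} = \int \abs{P_2}^2 d\mu_t \geq 0$.
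\end{proof}

\begin{Lemma}
\label{Lem:Measure}
Let $\theta \in \mathbb{R}$, $\tau \geq 0$ and $c(z) = 1 + \theta z + \tau z^2$, and let $R$ be the inverse of $u(z) = z/c(z)$ under composition. For $t > 0$ put $\beta = t + \tau$. Then the unital functional $\mu_t$ with $R$-transform $tR$ is given by the compactly supported probability measure
\begin{equation}
\label{Measure}
\frac{t\beta}{\tau x^2 + \theta t x + t^2} \, \sigma_{\theta,\beta}(dx) + \frac{1 - \beta z_0^2}{1 - \tau z_0^2} \, \delta_{t z_0}.
\end{equation}
Here the atom is present only if $c$ has a zero $z_0$ with $\beta \abs{z_0}^2 < 1$. Such a zero is unique, simple and real.
\end{Lemma}

\begin{proof}
Put $f(z) = K_t(u(z)) = 1/u + tz = z^{-1} + \theta + \beta z$. By \eqref{Def}, $u = \sum_n m_n f^{-n-1}$. The residue of $f^j f'$ at $0$ is $-1$ for $j = -1$, and vanishes for all other integers $j$, since $f^j f'$ is then a derivative. Hence for every polynomial $p$,
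\[
\ip{\mu_t}{p} = - \Res_{0} \, p(f) \, u f'.
\]
We integrate the rational function $p(f) u f'$ around the circle $\beta \abs{z}^2 = 1$.

If $c$ has two zeros, their product is $1/\tau > 1/\beta$. So the closed disc contains at most one zero $z_0$, counted with multiplicity, and $z_0$ is therefore real. If it lies on the circle, it is cancelled by the zero of $f' = \beta - z^{-2}$. If it lies inside, then $u = 1/(f - tz)$ shows that $f(z_0) = t z_0$, and that the residue of $u f'$ at $z_0$ is
\[
\frac{f'(z_0)}{f'(z_0) - t} = \frac{1 - \beta z_0^2}{1 - \tau z_0^2} > 0.
\]

On the circle, $x = f(z) = \theta + 2\beta \Re z$ is real. It runs over the support of $\sigma_{\theta,\beta}$ from right to left along the upper half, and back along the lower half, where $u$ takes the conjugate values. So the residue theorem gives
\[
\ip{\mu_t}{p} = \frac{1}{\pi} \int_{\theta - 2\sqrt{\beta}}^{\theta + 2\sqrt{\beta}} p(x) \, \Im u(z) \, dx + \frac{1 - \beta z_0^2}{1 - \tau z_0^2} \, p(t z_0),
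\]
with $z$ on the upper half, and with the last term present only if $z_0$ is inside. Now $\Im u(z) = t \, \Im z / \abs{x - tz}^2$ is positive, $\frac{1}{\pi} \Im z \, dx = \sigma_{\theta,\beta}(dx)$, and
\[
\beta \abs{x - tz}^2 = \beta x^2 - t x (x - \theta) + t^2 = \tau x^2 + \theta t x + t^2.
\]
This is \eqref{Measure}. Taking $p = 1$ shows that the total mass is $1$.
\end{proof}

\begin{Remark}
The series $h_1$ and $h_2$ are the first two moments of a Cauchy--Stieltjes kernel family, as computed by Bryc \cite{Bry09}, and their use for necessity is close to \cite[Proposition 3.2]{BFM19}. The gain in Lemma~\ref{Lem:Degree} comes from continuing to all $h_k$, so that the one identity \eqref{Step} proves both directions. The residue formula in Lemma~\ref{Lem:Measure} is Lagrange inversion. Passing to a circle by the Joukowski map and collecting point masses from poles is a classical technique; see \cite{AW85}. The measures themselves are those of \cite{SY01,Ans03}.
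\end{Remark}

\begin{Thm}[Anshelevich]
Up to the affine changes of $x$ and rescalings of $t$ in Section~\ref{Sec:Change}, the non-trivial free Meixner systems are exactly those listed below. Each has $v = u$, so that
\[
\sum_{n=0}^\infty P_n(x,t) z^n = \frac{1}{1 + t u(z) R(u(z)) - u(z) x}.
\]
\begin{description}
\item[Semicircular / Chebyshev] $u(z) = z$, $R(w) = w$, $\mu_t = \sigma_{0,t}$, and
\[
P_{n+1} = x P_n - t P_{n-1} \quad (n \geq 0), \qquad P_n = U_n(x,t).
\]

\item[Poisson / Charlier] $u(z) = z/(1+z)$, $R(w) = 1/(1-w)$, and
\begin{gather*}
\mu_t = \frac{t}{x} \, \sigma_{1+t,t}(dx) + \max(1-t, 0) \, \delta_0, \\
P_1 = x - t, \qquad P_{n+1} = (x - t - 1) P_n - t P_{n-1} \quad (n \geq 1), \\
P_n = Q_n + Q_{n-1}, \qquad Q_n = U_n(x - t - 1, t).
\end{gather*}
\end{description}
The other three classes depend on a parameter $a \geq 0$. With $\alpha = a(t+2)$ and $\beta = t+1$, and with the square root of the form $w^{-1} + O(1)$,
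\begin{gather*}
u(z) = \frac{z}{1 + 2az + z^2}, \qquad R(w) = \frac{w^{-1} - \sqrt{(2a - w^{-1})^2 - 4}}{2}, \\
P_1 = x - at, \qquad P_2 = (x - \alpha) P_1 - t, \\
P_{n+1} = (x - \alpha) P_n - \beta P_{n-1} \quad (n \geq 2), \\
P_n = Q_n + 2a Q_{n-1} + Q_{n-2}, \qquad Q_n = U_n(x - \alpha, \beta).
\end{gather*}
\begin{description}
\item[Continuous binomial / Meixner--Pollaczek] For $0 \leq a < 1$,
\[
\mu_t = \frac{t\beta}{x^2 + t^2(1 - a^2)} \, \sigma_{\alpha,\beta}(dx).
\]

\item[Gamma / Laguerre] For $a = 1$,
\[
\mu_t = \frac{t(1+t)}{x^2} \, \sigma_{2+t,1+t}(dx).
\]

\item[Negative binomial / Meixner] For $a > 1$, with $s = \sqrt{a^2 - 1}$,
\[
\mu_t = \frac{t\beta}{x^2 - t^2 s^2} \, \sigma_{\alpha,\beta}(dx) + \max\Bigl( 1 - t \, \frac{a - s}{2s}, 0 \Bigr) \, \delta_{ts}.
\]
\end{description}
\end{Thm}

\begin{proof}
By Lemma~\ref{Lem:Degree}, a normalized free Meixner system satisfies \eqref{Meixner} with $\theta$ real and $t + \tau \geq 0$ for all $t > 0$, so that $\tau \geq 0$. Its measures are given by \eqref{Measure}, because a compactly supported measure is determined by its moments. Conversely, for any $\theta \in \mathbb{R}$ and $\tau \geq 0$, the measures \eqref{Measure} have $R$-transforms $tR$. So together with $\mu_0 = \delta_0$ they form a free convolution semigroup, and by Lemma~\ref{Lem:Degree} the series \eqref{Meixner} define a free Meixner system for it.

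It remains to write out the formulas. With $\beta = t + \tau$, equation \eqref{Sheffer} reads
\[
H(x,t,z) = \frac{1 + \theta z + \tau z^2}{1 - (x - \theta) z + \beta z^2}.
\]
Expanding gives $P_n = Q_n + \theta Q_{n-1} + \tau Q_{n-2}$ with $Q_n = U_n(x - \theta, \beta)$. Clearing the denominator gives
\[
P_1 = x, \qquad P_2 = (x - \theta) P_1 - t, \qquad P_{n+1} = (x - \theta) P_n - \beta P_{n-1} \quad (n \geq 2).
\]
Also, $R = u^{-1}$ is the power series solution of $R = w(1 + \theta R + \tau R^2)$.

The change of variables with $\kappa = 0$, $\rho = \lambda^{-2}$ preserves the normalization and takes $(\theta, \tau)$ to $(\lambda\theta, \lambda^2\tau)$. So we may assume that $(\theta,\tau)$ is $(0,0)$, $(1,0)$, or $(2a,1)$ with $a \geq 0$. We then translate by $\kappa t$, with $\kappa = 0, 1, a$ respectively. This adds $\kappa$ to $R$, replaces $x$ by $x - \kappa t$, and yields the stated $R$-transforms and polynomials. The denominator in \eqref{Measure} becomes $t^2$, $tx$, and $x^2 + t^2(1 - a^2)$ respectively, which yields the densities. Finally, $c$ has a simple real zero in only two cases. For $(1,0)$ it is $z_0 = -1$, and for $(2a,1)$ with $a > 1$ the smaller one in modulus is $z_0 = s - a$, with $1 - z_0^2 = 2s(a - s)$. The translated atom sits at $t(z_0 + \kappa)$, which is $0$ or $ts$. Its mass $1 - t z_0^2/(1 - \tau z_0^2)$ equals $1 - t$ or $1 - t(a - s)/(2s)$, and the atom is present exactly when this number is positive.
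\end{proof}

\end{document}
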